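\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Oscillation numbers and invariant Besov spaces]
{Oscillation numbers and invariant Besov spaces for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all Besov spaces $B^s_{p,q}(\R^d)$, $s>0$, that are preserved by the
entropy solutions of every scalar conservation law. On the line they are the
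spaces with $\max\{0,1/p-1\}<s<\min\{1,1/p\}$. For these we prove an a priori
bound that is independent of time and of the flux; it covers $H^s$ for
$0<s<1/2$ and $W^{s,p}$ for $0<sp<1$. In higher dimensions only the spaces with
$p=1$ and $s<1$ are preserved.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{cl}
\partial_tu+\operatorname{div}f(u)=0,\qquad u(0,\cdot)=u_0\in L^\infty(\R^d),
\end{equation}
with a locally Lipschitz flux $f:\R\to\R^d$, and write $S_tu_0$ or $S^f_tu_0$
for the entropy solution \cite{Kr} at time $t$. Call a function space $X$ a
\emph{regularity space} if $S^f_tu_0\in X$ for all $t>0$ whenever
$f\in C^\infty$ and $u_0\in X$ is bounded and compactly supported. We ask which
Besov spaces $B^s_{p,q}$ have this property. They are defined by differences in
\S\ref{besov}, and include the Sobolev spaces $W^{s,p}=B^s_{p,p}$ and
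$H^s=B^s_{2,2}$ for $0<s<1$, $p\ge1$.

Since $S_t$ is an $L^1$ contraction commuting with translations, $BV$ and
$B^s_{1,q}$, $0<s<1$, are regularity spaces. Lucier \cite{Lu} and DeVore and
Lucier \cite{DL90} discovered that on the line the spaces $B^s_{p,p}$ with
$s=1/p-1$ are preserved as well, provided that the flux is smooth and uniformly
convex and the data have bounded variation. In \cite{DL96} DeVore and Lucier
completed the classification for $s>1$: no other such space is preserved on the
line, and none is preserved in higher dimensions.

To our knowledge the range $s\le1$, $p\ne1$ has remained open, even for
$H^s(\R)$. The difficulty is that $S_t$ is not Lipschitz in $L^p$ for $p\neq1$.
For $p>1$, the $L^1$ contraction and the maximum principle only show that data
of smoothness $s$ in $L^p$ give solutions of smoothness $s/p$ in $L^p$.
Bourdarias, Gisclon and Junca \cite{BGJ} proved that the $p$-variation does not
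increase when $d=1$, but functions of bounded $p$-variation have the critical
smoothness $1/p$. The known smoothing effects (see \cite{LPT,Ma,ABMT}) require
a nondegenerate flux, and their bounds blow up as $t\to0$. We give the complete
answer.

\begin{theorem}\label{main}
Let $s>0$ and $0<p,q\le\infty$.

(i) $B^s_{p,q}(\R)$ is a regularity space if and only if
\begin{equation}\label{range}
\max\{0,\,1/p-1\}<s<\min\{1,\,1/p\}.
\end{equation}

(ii) For $d\ge2$, $B^s_{p,q}(\R^d)$ is a regularity space if and only if $p=1$
and $s<1$.
\end{theorem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2]
\fill[black!15] (0,0)--(1,1)--(2,1)--(1,0)--cycle;
\draw[dashed] (0,0)--(1,1)--(2,1)--(1,0);
\draw[very thick] (1,0)--(1,1);
\draw[->] (-0.1,0)--(2.3,0) node[right]{$\frac1p$};
\draw[->] (0,-0.1)--(0,1.25) node[above]{$s$};
\draw (1,0.03)--(1,-0.03) node[below]{$1$};
\draw (2,0.03)--(2,-0.03) node[below]{$2$};
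\draw (0.03,1)--(-0.03,1) node[left]{$1$};
\end{tikzpicture}
\caption{Regularity spaces for $d=1$ (shaded) and for $d\ge2$ (segment).}
\end{figure}

The negative statements for $s>1$ off the line $s=1/p-1$ are essentially those
of \cite{DL96}. On that line there is no conflict with \cite{DL90}, since our
definition imposes neither convexity nor bounded variation.

\subsection*{Quantitative results}
The positive part of Theorem \ref{main}(i) follows from a uniform estimate for
the Besov seminorm.

\begin{theorem}\label{apriori}
Let $d=1$, $0<q\le\infty$, and assume \eqref{range}. There is $C=C(p,q,s)$ such
that
\begin{equation}\label{bound}
|S_t^fu_0|_{B^s_{p,q}}\le C\,|u_0|_{B^s_{p,q}}
\end{equation}
for all locally Lipschitz $f$, all $t>0$ and all $u_0\in L^\infty\cap B^s_{p,q}$.
\end{theorem}

The $L^p$ norms with $p\ge1$ do not increase in time, so we obtain

\begin{corollary}
Let $d=1$, $1\le p<\infty$ and $0<sp<1$. Then
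$\|S_t^fu_0\|_{W^{s,p}}\le C_{p,s}\|u_0\|_{W^{s,p}}$ for bounded $u_0$. In
particular, $\|S_t^fu_0\|_{H^s}\le C_s\|u_0\|_{H^s}$ for $0<s<1/2$.
\end{corollary}

We prove \eqref{bound} by finding an equivalent expression for the seminorm
that is monotone in time. It counts oscillations according to both their height
and their area. Let $u\in L^1_{\rm loc}(\R)$ and $\lambda,\tau>0$. A
\emph{$(\lambda,\tau)$-chain of length $n\ge1$} for $u$ consists of bounded
intervals $B_0,\dots,B_n$ with disjoint interiors, ordered from left to right,
levels $v_0,\dots,v_n\in\R$, and alternating signs $\eps_i=(-1)^i\eps_0$, such
that
\begin{equation}\label{chain}
\eps_i\int_{B_i}(u-v_i)\,dx>\tau\quad(0\le i\le n),\qquad
\eps_i(v_i-v_{i+1})\ge\lambda\quad(0\le i<n).
\end{equation}
The \emph{oscillation number} $N_u(\lambda,\tau)$ is the supremum of the lengths
of such chains, and is $0$ if there is none.

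\begin{theorem}\label{mono}
If $d=1$ and $u_0\in L^1\cap L^\infty$, then
$N_{S_tu_0}(\lambda,\tau)\le N_{u_0}(\lambda,\tau)$ for all $\lambda,\tau,t>0$.
\end{theorem}

Let $\D=\{2^k:k\in\mathbb Z\}$ and put
\[
\nu_u(h)=h^{1/p-s}\Big(\sum_{\lambda\in\D}\lambda^pN_u(\lambda,\lambda h)\Big)^{1/p},
\qquad \cN(u)=\|\nu_u\|_{\ell^q(\D)} .
\]
We write $A\lc B$ if $A\le CB$ with $C$ depending only on $p,q,s,d$, and
$A\approx B$ if this holds in both directions.

\begin{theorem}\label{equiv}
Assume \eqref{range}. Then $\cN(u)\approx|u|_{B^s_{p,q}}$ for all bounded,
compactly supported $u:\R\to\R$.
\end{theorem}

Theorem \ref{mono} is related to the decrease of the lap number for parabolic
equations \cite{Mat}, and to the bounds for oscillations of a given height in
\cite{BGJ,Ma}. The proof of Theorem \ref{equiv} uses the decomposition of a
function by the total variation flow, an idea from image processing
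\cite{Gi,BBCN}. The explicit dynamics of this flow is described in \cite{BF}.
For the connection between the closely related taut string and the counting of
modes by their area, see \cite{BMSW}.

\subsection*{Guide through the paper}
Section \ref{prel} collects facts on Besov spaces, entropy solutions and the
total variation flow. Theorem \ref{mono} is proved in \S\ref{secmono}. The two
inequalities in Theorem \ref{equiv} are proved in \S\ref{secupper} and
\S\ref{seclower}, where we also deduce Theorem \ref{apriori}. The
counterexamples that complete Theorem \ref{main} occupy \S\ref{secone} and
\S\ref{sechigh}. We close with some remarks in \S\ref{secrem}.

\section{Preliminaries}\label{prel}

\subsection{Besov spaces}\label{besov}
Let $m=\lfloor s\rfloor+1$ and $\Delta_yu=u(\cdot+y)-u$, and put
\[
\omega(u,\delta)=\sup_{|y|\le\delta}\|\Delta_y^mu\|_p,\qquad
|u|_B=|u|_{B^s_{p,q}}=\big\|\delta^{-s}\omega(u,\delta)\big\|_{\ell^q(\delta\in\D)} .
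\]
The space $B^s_{p,q}$ consists of the $u\in L^p$ with $|u|_B<\infty$; see
\cite[Ch.~2]{DeLo}. Under \eqref{range} we have $m=1$. The quantities
$\omega(\cdot,\delta)^{\min\{1,p\}}$ and $|\cdot|_B^{\min\{1,p,q\}}$ are
subadditive. By Fatou's lemma, $|\cdot|_B$ is lower semicontinuous under
$L^1_{\rm loc}$ convergence.

We shall often use the following consequence of Young's inequality. If
$\rho,\gamma>0$ and $x,y$ are nonnegative sequences on $\D$, then
\begin{equation}\label{young}
x_h^\rho\le\sum_{r\in\D}\min\Big\{\frac hr,\frac rh\Big\}^{\gamma}y_r^\rho
\ \text{ for all }h
\quad\Longrightarrow\quad \|x\|_{\ell^q}\le C_{\rho,\gamma,q}\|y\|_{\ell^q}.
\end{equation}

Suppose that $u$ is a multiple of the indicator function of a finite union of
disjoint boxes, all of whose sides have length at least $h$. Then
\begin{equation}\label{box}
\omega(u,\delta)\lc\|u\|_p\min\{1,\delta/h\}^{1/p},
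\qquad\text{and}\qquad |u|_B\lc h^{-s}\|u\|_p\ \text{ if }s<1/p .
\end{equation}

Finally let $d=1$, $y>0$, and suppose that $u$ has a jump of size $a$ at $x_0$.
If $u$ is constant on $(x_0-my,x_0)$ and on $(x_0,x_0+y)$, then
\begin{equation}\label{jump}
|\Delta_y^mu|=|a|\quad\text{on }\big(x_0-my,\ x_0-(m-1)y\big).
\end{equation}
If $u$ merely has one-sided limits at $x_0$, then \eqref{jump} holds up to an
error that tends to $0$ uniformly as $y\to0$.

\subsection{Entropy solutions}\label{entropy}
We use the following standard facts; see \cite{Kr,Da,HR}. The map $S_t$ is an
$L^1$ contraction and obeys the maximum principle. The speed of propagation is
at most the Lipschitz constant of $f$ on the smallest interval containing the
values of the data. If $f_k\to f$ locally uniformly, with locally bounded
Lipschitz constants, then $S_t^{f_k}u_0\to S_t^fu_0$ in $L^1$ for
$u_0\in L^1\cap L^\infty$. If $f=(f_1,0,\dots,0)$, then \eqref{cl} is solved
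separately on each line parallel to the $x_1$-axis.

Let $d=1$ and $\kappa>0$. We call $C_j=[(j-1)\kappa,j\kappa]$ the \emph{cells},
and let $E_\kappa u$ be the function that equals the mean of $u$ on each cell.
Suppose that $f$ is smooth and that $\mu>0$ satisfies $0\le\mu f'\le1$ on $\R$.
The \emph{upwind step} $U$ acts on functions with constant values $w_j$ on the
cells by
\begin{equation}\label{upwind}
(Uw)_j=w_j-\mu\big(f(w_j)-f(w_{j-1})\big).
\end{equation}
This is a monotone conservative scheme. By the theorem of Crandall and Majda
\cite{CM}, if $u_0\in L^1\cap L^\infty$, then
\begin{equation}\label{conv}
U^nE_\kappa u_0\to S_tu_0\ \text{ in }L^1\qquad\text{as }\kappa\to0,\ n\mu\kappa\to t .
\end{equation}

\subsection{The total variation flow of a step function}\label{tv}
We recall the description in \cite{BF}, with proofs of what we need. Let $u$ be
a compactly supported step function with finitely many jumps. Its
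\emph{plateaus} are the maximal open intervals on which it is constant. Let
$\sigma(a)=\pm1$ be the sign of the jump at $a$. A bounded plateau $(a,b)$ is a
\emph{peak} if $\sigma(a)=1$, $\sigma(b)=-1$, and a \emph{pit} if
$\sigma(a)=-1$, $\sigma(b)=1$.

Define $u^\tau$, $\tau\ge0$, as follows. Start from $u^0=u$. Let the value on
each bounded plateau $(a,b)$ move with velocity
$(\sigma(b)-\sigma(a))/(b-a)$, and keep the value $0$ on the unbounded
plateaus. When a jump vanishes, merge the adjacent plateaus and continue. Then:
\begin{itemize}
\item[(a)] Jumps do not move, appear or change sign. Hence two plateaus, taken
at arbitrary times, are disjoint or nested.
\item[(b)] While a jump exists, the value on its lower side does not decrease
and the value on its upper side does not increase.
\end{itemize}
As long as $u^\tau\not\equiv0$ there is a peak or a pit, and the jumps at its
ends shrink at a positive rate. So $u^\tau\equiv0$ after a finite time.
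Integrating the velocity gives
\begin{equation}\label{decomp}
u=\int_0^\infty\Big(\sum_{P\text{ peak of }u^\tau}\frac{2\chi_P}{|P|}
-\sum_{P\text{ pit of }u^\tau}\frac{2\chi_P}{|P|}\Big)\,d\tau .
\end{equation}

Let $P=(a,b)$ be a plateau of $u^\tau$. At every earlier time $\tau'$ it is a
union of plateaus, and telescoping gives
$\frac d{d\tau'}\int_Pu^{\tau'}=\sigma(b)-\sigma(a)$. Thus, if $v$ is the value
of $u^\tau$ on $P$,
\begin{equation}\label{mass}
\int_P(u-v)=2\tau\ \text{ for a peak},\qquad \int_P(v-u)=2\tau\ \text{ for a pit}.
\end{equation}

\section{Monotonicity of oscillation numbers}\label{secmono}

The following lemma turns a family of intervals that may overlap slightly into
a chain.

\begin{lemma}\label{snap}
Let $w$ have constant values $w_j$ on the cells. Let $v_i$ and $\eps_i$,
$0\le i\le n$, be levels and alternating signs with
$\eps_i(v_i-v_{i+1})\ge\lambda$. Suppose that there are indices
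$j_0\le k_0\le j_1\le k_1\le\dots\le j_n\le k_n$ and points $a_i\in C_{j_i}$,
$b_i\in C_{k_i}$ with $a_i\le b_i$ and
\[
\eps_i\int_{a_i}^{b_i}(w-v_i)>\tau .
\]
Then $w$ has a $(\lambda,\tau)$-chain of length $n$ whose intervals are unions
of cells.
\end{lemma}

\begin{proof}
Call $C_j$ favourable for $i$ if $\eps_i(w_j-v_i)>0$. Let $B_i$ be the union of
the cells $C_j$ with $j_i<j<k_i$ and of those among $C_{j_i}$, $C_{k_i}$ that
are favourable for $i$. Passing from $[a_i,b_i]$ to $B_i$ only adds parts of
favourable cells and removes parts of unfavourable ones. So $B_i$ is a nonempty
interval with $\eps_i\int_{B_i}(w-v_i)>\tau$.

The only cell that $B_i$ and $B_{i+1}$ could share is
$C_{k_i}=C_{j_{i+1}}$, and it would have to be favourable for both $i$ and
$i+1$. Adding the two inequalities would give $\eps_i(v_{i+1}-v_i)>0$, which is
false. Hence the $B_i$ have disjoint interiors and are correctly ordered.
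\end{proof}

\begin{lemma}\label{steps}
We have $N_{E_\kappa u}\le N_u$ for $u\in L^1_{\rm loc}$, and $N_{Uw}\le N_w$
for every $w$ that is constant on the cells.
\end{lemma}

\begin{proof}
By Lemma \ref{snap}, a chain for a function that is constant on the cells can
be replaced by a chain of the same length made of unions of cells. Such a chain
for $E_\kappa u$ is also a chain for $u$. This proves the first inequality.

Now take a chain for $Uw$ with $B_i=[j_i\kappa,k_i\kappa]$, so that
$j_i<k_i\le j_{i+1}$. Fix $i$ and drop it from the notation. For each $l$ there
is $\theta_l\in[0,1]$ with $\mu(f(w_l)-f(v))=\theta_l(w_l-v)$. Summing
\eqref{upwind} over the cells of $B$ gives
\[
\int_B(Uw-v)=\int_B(w-v)-\kappa\theta_k(w_k-v)+\kappa\theta_j(w_j-v)
=\int_{(j-\theta_j)\kappa}^{(k-\theta_k)\kappa}(w-v).
\]
The limits of the last integral lie in $C_j$ and $C_k$, and they are in
increasing order because $j<k$. So Lemma \ref{snap} gives a chain of the same
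length for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
The integral inequalities in \eqref{chain} are strict. Hence
$u\mapsto N_u(\lambda,\tau)$ is lower semicontinuous under $L^1_{\rm loc}$
convergence. By the stability in the flux we may therefore assume that $f$ is
smooth. Changing $f$ away from the values of $u_0$, we may assume that $f'$ is
bounded. Adding a linear function to $f$ only translates $S_tu_0$, so we may
also assume $f'\ge0$. Choose $\mu>0$ with $\mu f'\le1$. Lemma \ref{steps} gives
$N_{U^nE_\kappa u_0}\le N_{u_0}$, and we pass to the limit by \eqref{conv}.
\end{proof}

\section{Upper bounds for oscillation numbers}\label{secupper}

In this section and the next we assume \eqref{range}.

\begin{proposition}\label{upper}
For $u\in L^1_{\rm loc}(\R)$ we have $\cN(u)\lc|u|_B$.
\end{proposition}

For an interval $I$ let $u_I$ be the mean of $u$ on $I$, and put
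$\osc(I)=\inf_c|I|^{-1}\int_I|u-c|$. Let $\cI_r$ be the family of dyadic
intervals of length $r\in\D$, and
\[
\beta_r=r^{1/p-s}\Big(\sum_{J\in\cI_r}\osc(3J)^p\Big)^{1/p}.
\]
Fix $0<\gamma<\min\{1,1/p-s\}$ and let $\phi(t)=\max\{t,t^\gamma\}$.

\subsection*{Two preliminary estimates}
The first estimate locates a large mean oscillation inside each link of a
chain.

\begin{lemma}\label{link}
Let $W$ be the convex hull of two consecutive intervals of a
$(\lambda,\lambda h)$-chain for $u$. There is an interval $I\subset W$ with
$\osc(I)\gc\lambda\,\phi(h/|I|)$.
\end{lemma}

\begin{proof}
Let $B_i$, $B_{i+1}$ be the two intervals. Since
\[
\eps_i(v_i-u_W)+\eps_{i+1}(v_{i+1}-u_W)=\eps_i(v_i-v_{i+1})\ge\lambda,
\]
one of the two terms on the left is at least $\lambda/2$. Let $B$ be the
corresponding interval and $b=|B|$. By \eqref{chain},
\[
|u_B-u_W|\ge\tfrac\lambda2\,(1+h/b).
\]
Choose intervals $B=I_0\subset I_1\subset\dots\subset I_k=W$ with $|I_j|=2^jb$
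for $j<k$ and $|I_k|\le2^kb$. Then $|u_{I_j}-u_{I_{j-1}}|\le4\osc(I_j)$, and
$\sum_j(b/|I_j|)^\gamma\lc1$. Hence some $I=I_j$ satisfies
\[
\osc(I)\gc\lambda(1+h/b)(b/|I|)^\gamma .
\]
The right side is at least $\lambda h/|I|$ because $b\le|I|$. It is at least
$\lambda(h/|I|)^\gamma$ because $1+h/b\ge(h/b)^\gamma$.
\end{proof}

The second estimate is one half of the familiar description of Besov spaces by
local oscillations.

\begin{lemma}\label{oscil}
$\|\beta\|_{\ell^q}\lc|u|_B$.
\end{lemma}

\begin{proof}
Put $D(K)=|K|^{-2}\iint_{K\times K}|u(x)-u(y)|^p\,dx\,dy$. If the intervals $K$
have a common length $\ell$ and cover almost every point at most three times,
then
\begin{equation}\label{Dsum}
\sum_KD(K)\le6\,\ell^{-1}\omega(u,\ell)^p .
\end{equation}
For $p\ge1$ we have $\osc(K)^p\le D(K)$, so $\beta_r\lc r^{-s}\omega(u,4r)$ and
we are done.

Let $p<1$. A median $m_K$ of $u$ on $K$ satisfies
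$|m_K-c|^p\le2|K|^{-1}\int_K|u-c|^p$ for every $c$. Taking $c=u(y)$ and
averaging over $y\in K$, we get $|m_{K'}-m_K|^p\le6D(K)$ for each half $K'$ of
$K$. Let $G_j(K)$ be the partition of $K$ into $2^j$ equal intervals. The
medians on these partitions converge to $u$ at every Lebesgue point.
Telescoping and using $p<1$, we obtain
\[
\osc(K)^p\lc\sum_{j\ge0}2^{-jp}\sum_{K'\in G_j(K)}D(K').
\]
Summing over $K=3J$, $J\in\cI_r$, and applying \eqref{Dsum} gives
\[
\beta_r^p\lc\sum_{j\ge0}2^{j(1-p-sp)}\big[(2^{2-j}r)^{-s}\omega(u,2^{2-j}r)\big]^p .
\]
Since $s>1/p-1$, the lemma follows from \eqref{young}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Take a $(\lambda,\lambda h)$-chain of length $n$. Lemma \ref{link} provides $n$
intervals $I$. They cover almost every point at most twice, since the hulls $W$
do. To each $I$ assign a dyadic interval $J$ that meets $I$ and has
$|I|\le|J|<2|I|$. Then $I\subset3J$ and $\osc(I)\le6\osc(3J)$, and each $J$ is
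used at most $12$ times. Hence, for some $c>0$,
\[
N_u(\lambda,\lambda h)\le12\sum_{r\in\D}\#\big\{J\in\cI_r:\osc(3J)\ge c\lambda\phi(h/r)\big\}.
\]
Multiply by $\lambda^p$ and sum the geometric series in $\lambda\in\D$. The
result is
\[
\nu_u(h)^p\lc\sum_{r\in\D}\Big[\frac{(h/r)^{1/p-s}}{\phi(h/r)}\Big]^p\beta_r^p .
\]
Since $\gamma<1/p-s<1$, we can apply \eqref{young} and then Lemma \ref{oscil}.
\end{proof}

\section{Lower bounds for oscillation numbers}\label{seclower}

\begin{proposition}\label{lower}
If $u$ is bounded and compactly supported, then $|u|_B\lc\cN(u)$.
\end{proposition}

We have $E_\kappa u\to u$ in $L^1$, and $\cN(E_\kappa u)\le\cN(u)$ by Lemma
\ref{steps}. So we may assume that $u$ is a step function, and use the flow
$u^\tau$ of \S\ref{tv}.

For $\lambda,h\in\D$ let $\cP^+(\lambda,h)$ be the family of intervals $P$ with
$h\le|P|<2h$ that are peaks of $u^\tau$ for some
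$\tau\in[\lambda h,2\lambda h)$. By (a), its maximal elements are disjoint. Let
$n^+(\lambda,h)$ be their number. Define $\cP^-(\lambda,h)$ and
$n^-(\lambda,h)$ in the same way with pits.

\begin{lemma}\label{count}
$n^\pm(\lambda,h)\le N_u(\lambda/2,\lambda h)$.
\end{lemma}

\begin{proof}
Since $N_{-u}=N_u$, it is enough to treat peaks. Put $T=\lambda h$, and let
$Q_i=(a_i,b_i)$, $1\le i\le n$, be the maximal elements from left to right. Each
$Q_i$ is a peak at some time $\tau_i\ge T$, with some value $v_i$. These times
may differ, so we construct the chain at the common earlier time $T/2$.

For $\tau\le\tau_i$ the function $u^\tau$ jumps up at $a_i$ and down at $b_i$.
In particular no two of the $Q_i$ have a common endpoint. By (b),
\begin{equation}\label{sides}
u^{T/2}(a_i-)<v_i,\qquad u^{T/2}(b_i+)<v_i .
\end{equation}
For $\tau\le\tau_i$, every plateau on which $u^\tau$ attains its maximum over
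$Q_i$ is a peak of length less than $2h$. So this maximum decreases at a rate
greater than $1/h$. Therefore $u^{T/2}$ has a peak $B_i\subset Q_i$ whose value
exceeds $v_i+T/(2h)=v_i+\lambda/2$. By \eqref{mass},
\[
\int_{B_i}\big(u-(v_i+\lambda/2)\big)>T .
\]

Put $v_i'=\min\{v_i,v_{i+1}\}$ for $i<n$, and $v_n'=v_n$. Consider the minimum
of $u^{T/2}$ between $B_i$ and $B_{i+1}$, or to the right of $B_n$ if $i=n$. By
\eqref{sides} it is less than $v_i'$. It is attained on a pit or, if $i=n$,
possibly on the unbounded plateau. In the first case let $B_i'$ be this pit.
Then \eqref{mass} gives
\[
\int_{B_i'}(v_i'-u)>T .
\]
In the second case $v_n'>0$, and the same inequality holds for a long interval
$B_n'$ to the right of the support of $u$.

The intervals $B_1,B_1',\dots,B_n,B_n'$, with the levels $v_i+\lambda/2$ and
$v_i'$, form a $(\lambda/2,T)$-chain of length $2n-1\ge n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
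Each pair $(\tau,P)$ in \eqref{decomp} determines unique $h,\lambda\in\D$ with
$h\le|P|<2h$ and $\lambda h\le\tau<2\lambda h$. Accordingly we write
\[
u=\sum_{h\in\D}g_h,\qquad g_h=\sum_{\lambda\in\D}\sum_\pm\sum_Q\pm\,a^\pm_{\lambda,Q}.
\]
Here $Q$ runs over the maximal elements of $\cP^\pm(\lambda,h)$, and
$a^\pm_{\lambda,Q}$ collects the terms $2\chi_P/|P|$ of this class with
$P\subset Q$. Since $|Q|<2h$, at most one $P$ contributes to
$a^\pm_{\lambda,Q}$ at any given time. So $a^\pm_{\lambda,Q}$ vanishes outside
$Q$, is bounded by $2\lambda$, and has total variation at most $4\lambda$ on
$\R$.

For $J\in\cI_h$ let $A_J$ be the sum of the numbers $\lambda$ over all terms of
$g_h$ for which $\overline Q$ meets the closure of $3J$. For each $\lambda$ there
are $O(1)$ such terms. Hence $A_J$ is comparable to the largest $\lambda$ that
occurs. Also, each $\overline Q$ meets $O(1)$ of these closed intervals. With
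Lemma \ref{count} we get
\begin{equation}\label{AJ}
\sum_{J\in\cI_h}A_J^p\lc\sum_{\lambda\in\D}\lambda^p\big(n^+(\lambda,h)+n^-(\lambda,h)\big)
\lc h^{sp-1}\nu_u(2h)^p .
\end{equation}

On $3J$ the function $g_h$ is bounded by $2A_J$ and has variation at most
$4A_J$. For $|y|\le h$ it follows that $|\Delta_yg_h|\le4A_J$ on $J$ and
$\int_J|\Delta_yg_h|\le4A_J|y|$. Put $\alpha=\min\{1,1/p\}$. Using the uniform
bound if $p\ge1$ and H\"older's inequality if $p<1$, we get
\[
\int_J|\Delta_yg_h|^p\lc A_J^p\,h\,(|y|/h)^{\alpha p},\qquad |y|\le h .
\]
For $|y|>h$ we use $\|\Delta_yg_h\|_p^p\lc\|g_h\|_p^p\lc h\sum_JA_J^p$. Together
with \eqref{AJ} this yields
\[
\delta^{-s}\omega(g_h,\delta)\lc(\delta/h)^{-s}\min\{1,\delta/h\}^{\alpha}\,\nu_u(2h).
\]
Now sum over $h$, using the subadditivity of
$\omega(\cdot,\delta)^{\min\{1,p\}}$. Since $0<s<\alpha$, \eqref{young} gives
$|u|_B\lc\cN(u)$.
\end{proof}

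Propositions \ref{upper} and \ref{lower} prove Theorem \ref{equiv}.

\begin{proof}[Proof of Theorem \ref{apriori}]
If $u_0$ has compact support, then so has $S_tu_0$. Theorems \ref{equiv} and
\ref{mono} give
\[
|S_tu_0|_B\lc\cN(S_tu_0)\le\cN(u_0)\lc|u_0|_B .
\]
In general let $\zeta\in C_c^\infty$ equal $1$ near $0$, and put
$u_R=\zeta(\cdot/R)u_0$. Then
$\omega(u_R,\delta)\lc\omega(u_0,\delta)+\min\{1,\delta/R\}\|u_0\|_p$, so
$|u_R|_B\lc|u_0|_B+R^{-s}\|u_0\|_p$. On any compact set, $S_tu_R=S_tu_0$ for
large $R$. Let $R\to\infty$ and use lower semicontinuity.
\end{proof}

\section{Counterexamples on the line}\label{secone}

We show that $B^s_{p,q}(\R)$ is not a regularity space when \eqref{range}
fails.

\subsection{The case $s\ge1/p$}\label{shocks}
Let $f(u)=u^{M+1}/(M+1)$ with an integer $M\ge1$, and let
$\psi\in C_c^\infty(0,1)$ be nonnegative and nonzero. Characteristics cross in
finite time, so at some time $t_0$ the $BV$ function $S_{t_0}\psi$ has a jump, of
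size $a\ne0$ say. By \eqref{jump},
$\omega(S_{t_0}\psi,\delta)\ge c\,\delta^{1/p}$ for small $\delta$, with $c>0$.
Thus $S_{t_0}\psi\notin B^s_{p,q}$ unless $s=1/p$ and $q=\infty$.

In that remaining case $p<\infty$, and we choose $M>p$. Put $h_k=2^{-kM}$. The
datum $2^{-k}\psi(\cdot/h_k)$ evolves into $2^{-k}(S_t\psi)(\cdot/h_k)$, whose
support has length $O(h_k)$ for $t\le t_0$. Let $w_k$ be a sum of
$\lceil2^{kp}\rceil$ translates of this datum, and $u_0=\sum_{k\ge1}w_k$. Since
$\sum_k2^{kp}h_k<\infty$, we can place all the translates in a bounded interval
so that they do not interact before time $t_0$. With constants depending on
$\psi$,
\begin{equation}\label{bumps}
\delta^{-1/p}\omega(w_k,\delta)\le C(h_k/\delta)^{1/p}\min\{1,\delta/h_k\}^m .
\end{equation}
As $m>1/p$, this shows that $u_0\in B^{1/p}_{p,\infty}$. On the other hand,
$S_{t_0}u_0$ has $\lceil2^{kp}\rceil$ jumps of size $2^{-k}a$ for every $k$.
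Applying \eqref{jump} to finitely many of them at a time, we find that
$\delta^{-1}\omega(S_{t_0}u_0,\delta)^p\to\infty$ as $\delta\to0$. So
$S_{t_0}u_0\notin B^{1/p}_{p,\infty}$.

\subsection{Reduction to the failure of a uniform estimate}
For the rest of this section, $s<1/p$.

Let $w$ be supported in $[0,1]$, and let $W=\sum_{i=1}^nw(\cdot-(m+1)i)$. For
$\delta\le1$ we have $\omega(W,\delta)=n^{1/p}\omega(w,\delta)$. For all
$\delta$ we have
$\omega(W,\delta)\lc n^{1/p}\|w\|_p\le n^{1/p}\omega(w,1)$. Hence
\begin{equation}\label{copies}
|W|_B\approx\big\|\delta^{-s}\omega(W,\delta)\big\|_{\ell^q(\delta\le1)}\approx n^{1/p}|w|_B .
\end{equation}

\begin{proposition}\label{glue}
Suppose that $|S_1^gw|_B/|w|_B$ is unbounded as $g$ ranges over the locally
Lipschitz fluxes and $w$ over the nonzero compactly supported step functions.
Then $B^s_{p,q}(\R)$ is not a regularity space.
\end{proposition}

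\begin{proof}
For $k\ge1$ choose $g_k,w_k$ with ratio greater than $4^k$. By stability in the
flux and lower semicontinuity, we may take $g_k$ smooth. The ratio is unchanged
by translating $w$, and by the substitution
\[
(g,w)\mapsto\big(a\ell\,g(\cdot/a),\ a\,w(\cdot/\ell)\big),\qquad a>0,\ \ell\in\D .
\]
Put $c_k=4^{-k}$. We may thus assume that $|w_k|\le c_k/4$, and that
$S_t^{g_k}w_k$ is supported in $[0,1]$ for $0\le t\le1$. We may also cut off
$g_k$ so that it is supported in $[-c_k/2,c_k/2]$.

Let $J_k=[2^{-k},\frac32\,2^{-k}]$, with midpoint $x_k$. For small $\ell_k\in\D$
choose an integer $n_k\ge1$ with
\[
n_k^{1/p}\ell_k^{1/p-s}|w_k|_B\approx2^{-k}.
\]
For fixed $k$ we have $n_k\ell_k=O(\ell_k^{sp})$. So we can take $\ell_k$ so
small that
\[
(n_k+3)(m+1)\ell_k\le2^{-k-5},\qquad \ell_k\|g_k\|_{C^k}\le2^{-k-6}.
\]
Define
\begin{gather*}
W_k(x)=\sum_{i=1}^{n_k}w_k\Big(\frac{x-x_k}{\ell_k}-(m+1)i\Big),\\
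u_0=\sum_k(c_k\chi_{J_k}+W_k),\qquad f(u)=\sum_k\ell_k\,g_k(u-c_k).
\end{gather*}
The terms of $f$ have disjoint supports, and $f\in C^\infty$. By \eqref{box} and
\eqref{copies}, the $k$th term of $u_0$ has seminorm $O(2^{-k})$. So $u_0$ is a
bounded, compactly supported element of $B^s_{p,q}$.

The $k$th term of $u_0$ takes its values in $[0,5c_k/4]$, where
$|f'|\le2^{-k-6}$. Hence different terms do not interact before time $1$. For
the same reason,
\[
S_1^fu_0=c_k+\widetilde W_k\quad\text{on }|x-x_k|\le2^{-k-3},
\]
where $\widetilde W_k$ is defined like $W_k$ with $S_1^{g_k}w_k$ in place of
$w_k$. It follows that $\omega(S_1^fu_0,\delta)\ge\omega(\widetilde W_k,\delta)$
for $\delta\le\ell_k$. By \eqref{copies} and scaling,
\[
|S_1^fu_0|_B\gc n_k^{1/p}\ell_k^{1/p-s}|S_1^{g_k}w_k|_B\gc2^k
\]
for every $k$.
\end{proof}

It remains to verify the hypothesis of Proposition \ref{glue} when $s\le1/p-1$
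or $1\le s<1/p$. In both cases $p<1$, so every $q$ satisfies $q>p$ or $q<1$. At
the endpoints $s=1/p-1$ and $s=1$ we treat these two possibilities separately.
For $q>p$ we let many scales of the data feed one scale of the solution. For
$q<1$ we let one scale of the data feed many.

\subsection{The case $s\le1/p-1$}
Let $g(u)=u^2/2$ and $w_j=4^j\chi_{[0,4^{-j}]}$, $j\ge1$. The rarefaction wave
overtakes the shock before time $1$, and $S_1w_j=x\chi_{[0,\sqrt2]}$ for all
$j$. If $s<1/p-1$, then $|w_j|_B\to0$ by \eqref{box}, and we are done.

Let $s=1/p-1$ and $q>p$. Put $w=\sum_{j=1}^Kw_j(\cdot-2(m+1)j)$. By
\eqref{box},
\[
\delta^{-s}\omega(w_j,\delta)\lc\min\{4^j\delta,\,(4^j\delta)^{-s}\},
\]
so $|w|_B\lc K^{1/q}$. By \eqref{copies}, $|S_1w|_B\gc K^{1/p}$. The ratio is
unbounded.

Let $s=1/p-1$ and $q<1$. Put $y_j=\sum_{1\le i<j}4^{-i}$, and let
$\Psi=\sum_{j=1}^K4^j\chi_{(y_j,y_{j+1})}$. Let $g$ be the convex piecewise
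linear flux with slope $y_1=0$ below $4$ and slope $y_j$ on $[4^{j-1},4^j]$,
$2\le j\le K$. Take $w=4^K\chi_{[0,K4^{-K}]}$, which has the same integral as
$\Psi$.

The upward jump of $w$ splits into contact discontinuities with speeds
$y_1,\dots,y_K$, and the downward jump is a single shock. Continue these waves
linearly up to time $1$. The distance from the fastest contact to the shock is
an affine function of $t$. It is positive at $t=0$, and conservation of mass
shows that it equals $4^{-K}$ at $t=1$. So the waves do not interact, and
$S_1w=\Psi$.

By \eqref{jump} at the point $y_j$, we have
$\delta^{-s}\omega(\Psi,\delta)\gc1$ when $\delta$ is the largest element of
$\D$ not exceeding $4^{-j}/m$. Hence $|S_1w|_B\gc K^{1/q}$. Since $|w|_B\lc K$
by \eqref{box}, the ratio is unbounded.

\subsection{The case $1\le s<1/p$}
Let $g(u)=\int_0^u\lfloor v\rfloor\,dv$, and let $H\ge1$ be an integer. The
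upward jump of $H\chi_{[0,H]}$ splits into unit jumps with speeds
$0,1,\dots,H-1$, and the downward jump has speed $(H-1)/2$. So at time $1$ the
solution has $H$ unit jumps, each at distance at least $1$ from every other
jump.

Let $w$ be a sum of translates of such boxes, placed far apart, and let $L$ be
the sum of their widths. Applying \eqref{jump} with a fixed $y\le1/m$, we get
\begin{equation}\label{stairs}
|S_1w|_B\gc L^{1/p}.
\end{equation}
If $s>1$, we use a single box. Then $|w|_B\lc H^{1+1/p-s}$, and the ratio is
$\gc H^{s-1}$.

Let $s=1$ and $q>p$. For $j=1,\dots,K$ let $w_j$ consist of $2^{K-j}$ boxes with
$H=2^j$, and put $w=\sum_jw_j$. By \eqref{box},
\[
\delta^{-1}\omega(w_j,\delta)\lc2^{K/p}\min\{(2^{-j}\delta)^{1/p-1},\,2^j/\delta\},
\]
so $|w|_B\lc2^{K/p}K^{1/q}$. Since $L=K2^K$, \eqref{stairs} shows that the ratio
is $\gc K^{1/p-1/q}$.

Finally let $s=1$ and $q<1$, so that $m=2$. Put $\delta_j=64^{-j}$ and
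\[
\Psi(x)=x+\frac1{2K}\sum_{j=1}^K\delta_j\sin(x/\delta_j).
\]
Then $\frac12\le\Psi'\le\frac32$. Let $g'=\Psi^{-1}$ and
$w=\Psi(1)\chi_{[0,1]}$, so that $|w|_B\lc1$. The upward jump opens into the
rarefaction wave $\Psi(x/t)$, $0<x<t$, while the shock moves to the right from
$x=1$. Thus $S_1w=\Psi$ on $(0,1)$.

Apply $\Delta_y^2$ with $y=\pi\delta_j$ to the sum in $\Psi$. The $j$th term
gives $4\delta_j\sin(x/\delta_j)$. The other terms contribute at most
\[
\sum_{i<j}\pi^2\delta_j^2/\delta_i+\sum_{i>j}4\delta_i\le\delta_j .
\]
So $|\Delta_y^2\Psi|\ge\delta_j/(2K)$ wherever $|\sin(x/\delta_j)|\ge\frac12$,
and therefore $\omega(S_1w,4\delta_j)\gc\delta_j/K$. Hence
$|S_1w|_B\gc K^{1/q-1}$, which is unbounded.

Together with Theorem \ref{apriori}, this proves Theorem \ref{main}(i).

\section{Counterexamples in higher dimensions}\label{sechigh}

Let $d\ge2$. For $p=1$ and $s<1$, the $L^1$ contraction gives
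$\omega(S_tu_0,\delta)\le\omega(u_0,\delta)$, so $B^s_{1,q}$ is a regularity
space. In all other cases we use a flux $(f_1,0,\dots,0)$.

If $s\ge1/p$, take the examples of \S\ref{shocks} and multiply the data by a
function $\zeta(x_2,\dots,x_d)\in C_c^\infty$ that equals $1$ on a cube. The
bound \eqref{bumps} remains valid. Over the cube the solution is unchanged, so
differences in the $x_1$ direction give the same lower bounds.

It remains to treat $s<1/p$ with $p\ne1$. Let $f_1(u)=u^2/2$, with
one-dimensional semigroup $S_t$. The idea is that $S_1$ is not Lipschitz in
$L^p$. For $0<\eta<1/2$ put
\[
(\alpha,\beta_\eta)=
\begin{cases}
(\chi_{[0,2]},\ \eta\chi_{[0,2]})&\text{if }p>1,\\
(0,\ \chi_{[0,\eta]})&\text{if }p<1,
\end{cases}
\qquad D(\eta)=\|S_1(\alpha+\beta_\eta)-S_1\alpha\|_p .
\]
If $p>1$, the perturbation displaces the shock by $\eta/2$. So
$D(\eta)\gc\eta^{1/p}$, while $\|\beta_\eta\|_p\approx\eta$. If $p<1$, then
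$S_1\beta_\eta=x\chi_{[0,\sqrt{2\eta}]}$. So
$D(\eta)\approx\eta^{(p+1)/(2p)}$, while $\|\beta_\eta\|_p=\eta^{1/p}$. In both
cases, as $\eta\to0$,
\[
D(\eta)/\|\beta_\eta\|_p\to\infty,\qquad \|\beta_\eta\|_p^{1/s}=o(\eta).
\]
For $k\ge1$ we can therefore choose $\eta_k$ and $h_k\in\D$ such that
\[
h_k^s\approx2^k\|\beta_{\eta_k}\|_p,\qquad h_k\le\eta_k\le\frac{2^{-k}}{2m},\qquad
D(\eta_k)\ge k\,2^{k+k/p}\|\beta_{\eta_k}\|_p .
\]
Divide $Y_k=[2^{-k},2^{1-k})$ into intervals of length $h_k$, and let $F_k$ be
the union of every second one. Write $x=(x_1,x_2,x')$ and put
\[
u_0(x)=\Big(\alpha(x_1)\chi_{[0,1]}(x_2)+\sum_{k\ge1}\beta_{\eta_k}(x_1)\chi_{F_k}(x_2)\Big)
\chi_{[0,1]^{d-2}}(x').
\]
By \eqref{box}, the $k$th term has seminorm
$\lc h_k^{-s}\|\beta_{\eta_k}\|_p\lc2^{-k}$. So $u_0$ is a bounded, compactly
supported element of $B^s_{p,q}(\R^d)$.

Let $u$ be the solution at time $1$. As $x_2$ runs through $Y_k$, the profile
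$u(\cdot,x_2,x')$, $x'\in[0,1]^{d-2}$, alternates between
$S_1(\alpha+\beta_{\eta_k})$ and $S_1\alpha$. Hence, for $x_2$ in the left half
of $Y_k$,
\[
|\Delta^m_{h_ke_2}u(\cdot,x_2,x')|=2^{m-1}\,|S_1(\alpha+\beta_{\eta_k})-S_1\alpha| .
\]
It follows that $h_k^{-s}\omega(u,h_k)\gc h_k^{-s}2^{-k/p}D(\eta_k)\gc k$. So
$u\notin B^s_{p,q}$, and the proof of Theorem \ref{main} is complete. \qed

\section{Concluding remarks}\label{secrem}

\subsection{}
By Lemma \ref{steps} and Theorem \ref{equiv}, the upwind approximations
$U^nE_\kappa u_0$ of compactly supported data satisfy \eqref{bound}, uniformly
in $n$ and $\kappa$. The flux and the mesh may change from one step to the
next, provided that we apply $E_\kappa$ after each change of mesh.

\subsection{}
For $\mu f(u)=u/2$ the upwind step is the average over two adjacent cells. By
the central limit theorem, the heat semigroup is therefore a limit of
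translated upwind approximations. The solution of
$\partial_tu+\partial_xf(u)=\nu\,\partial_x^2u$ is in turn a limit of
alternating compositions of $S_t$ and the heat semigroup \cite{KR}. All these
maps are $L^1$ contractions. So the previous remark and lower semicontinuity
give \eqref{bound} for the viscous equation, with a constant independent of
$\nu>0$.

\subsection{}
We have not treated the Bessel potential spaces $H^{s,p}(\R)$ with $p\ne2$, or
other Triebel--Lizorkin spaces outside the Besov scale. Their norms depend on
the relative position of oscillations of different sizes, which the numbers
$N_u(\lambda,\tau)$ do not record. We do not know whether \eqref{bound} holds
for them.

\end{document}
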